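\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\jac}{\mathrm{Jac}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ra}{\longrightarrow}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{qst}[lma]{Question}
\newtheorem{cor}[lma]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmr}[lma]{Remark}
\newtheorem{ntt}[lma]{Notation}
\newtheorem{dsc}[lma]{}

\begin{document}

\title[Reconstruction of double covers]
{Any double cover with at least eight branch points can be reconstructed from its theta hyperplanes}
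\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theta hyperplane of a canonical curve is a hyperplane which cuts on it twice a divisor. We prove two reconstruction theorems, neither of which has a genericity assumption.
\begin{itemize}
\item {\em Any} canonical curve which has an involution with at least 8 fixed points is determined up to isomorphism by its set of theta hyperplanes.
\item {\em Any} bielliptic canonical curve of genus at least 5 is the only canonical curve with its set of theta hyperplanes.
\end{itemize}
The first proof uses theta divisors of rank 2 bundles. The second converts theta hyperplanes to maps onto an elliptic curve, and bounds their number by a packing argument.
\end{abstract}
\maketitle

%
\section{Introduction}
%
\begin{dsc}
The analogues in genus $g$ of the bitangents of a plane quartic are the {\em theta hyperplanes} of a canonical curve $C\subset\BP^{g-1}$: the hyperplanes which cut on $C$ a divisor of the form $2D$. We write $\theta(C)$ for the set of all of them. It is an unlabeled set, so no level 2 structure is given with it. For a general curve it has $2^{g-1}(2^g-1)$ elements, one for each odd theta characteristic. It is infinite when some theta characteristic moves in a pencil.
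\end{dsc}

\begin{qst}\label{Qmain}
Does $\theta(C)$ determine $C$, for every smooth canonical curve $C$?
\end{qst}

\begin{dsc}
Caporaso and Sernesi gave a positive answer for a {\em general} curve of each genus, by degeneration (see \cite{CS1}, \cite{CS2}). They state it both for the embedded curve and, as a Torelli theorem, for its isomorphism class. Lehavi treated {\em every} curve of genus 3 in \cite{L1}. Explicit reconstructions of general curves of genus 4 to 7 are given in \cite{L2}, \cite{L3} and \cite{CL}. A generic theorem for Abelian varieties, which uses the gradients of the odd theta functions, is proved in \cite{GS}.

The generic theorems do not apply to curves with automorphisms. Our main theorem covers all the members of a range of families of such curves, in each genus $g\geq5$.
\end{dsc}

\begin{thm}\label{Tcover}
Let $C\subset\BP^{g-1}$ be a canonical curve which has an involution with at least 8 fixed points. Then every canonical curve $C'\subset\BP^{g-1}$ with $\theta(C')=\theta(C)$ is isomorphic to $C$, and there are only finitely many such $C'$.
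\end{thm}

\begin{dsc}
We do not assume that $C'$ has an involution. The curves $C$ in the theorem are the non-hyperelliptic double covers of curves of genus $h$, for $1\leq h\leq (g-3)/2$. For each $h$ they depend on $2g-h-1$ moduli. In the largest of these families we remove the finite ambiguity:
\end{dsc}

\begin{thm}\label{Tbiell}
Let $C\subset\BP^{g-1}$ be a bielliptic canonical curve of genus $g\geq5$. If $C'\subset\BP^{g-1}$ is a canonical curve and $\theta(C')=\theta(C)$, then $C'=C$. In particular, every projective transformation which preserves $\theta(C)$ preserves $C$.
\end{thm}

\begin{dsc}
The proofs have three steps.
\begin{itemize}
\item In Section \ref{Srank} we consider a line bundle of even degree at least $2h+2$ on a curve of genus $h$. We show that the rank 3 quadrics which come from its finitely many square roots cut out the curve.
\item In Section \ref{Scover} we read such quadrics off the conics contained in $\theta(C)$. They give the quotient curve, and then the branch points.
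\item In Sections \ref{Sbiell} and \ref{Spack} we show that a second bielliptic curve with the same theta hyperplanes would give $3\cdot4^{g-3}$ lines in $\BR^{2g-2}$ at mutual angles of at least $\pi/3$. This is impossible for $g\geq7$. Parity arguments handle $g=5,6$.
\end{itemize}
\end{dsc}

\begin{rmr}
These theorems do not settle Question \ref{Qmain} in full. The second step needs the positive dimensional components of $\theta(C)$, including those of even theta characteristics, so it gives nothing when $\theta(C)$ is finite. For $h\geq2$ we determine the isomorphism class of $C$, and we do not know whether $C'=C$.
\end{rmr}

\begin{rmr}
Several ingredients are borrowed. The theta characteristics fixed by an involution were described by Beauville in \cite{B2}. The dictionary between secant spaces and extensions of line bundles is that of \cite{LN} and \cite{Ber}. Rank 3 equations for sufficiently positive embeddings are studied in \cite{HLMP}. Counting integral points on an elliptic curve by repulsion and sphere packing is a known method, see \cite{HV}.
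\end{rmr}

\begin{ntt}
The ground field is $\BC$, and curves are smooth, projective and connected. Line bundles are written additively. A divisor is {\em even} if all its multiplicities are even. We let $V$ be the space of linear forms on $\BP^{g-1}$. It is identified with $H^0(K_C)$ for each canonical curve $C\subset\BP^{g-1}$. Points of $\BP^{g-1}$ are represented by elements of $V^*$, and hyperplanes are points $[v]$ of $\BP V$.
\end{ntt}

%
\section{Technical background}
%
\begin{dsc}\label{Dsq}
For a theta characteristic $L$ of $C$, consider the map
\[
  |L|\ra|K_C|=\BP V,\qquad [s]\mapsto[s^2].
\]
It is injective, and so is its differential $t\mapsto 2st$. Hence it is a closed embedding, and it pulls $\cO(1)$ back to $\cO(2)$. The set $\theta(C)$ is the disjoint union of the images of these maps. Its isolated points correspond to the $L$ with $h^0(L)=1$.
\end{dsc}

\begin{lma}\label{Lspan}
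The isolated points of $\theta(C)$ span $\BP V$.
\end{lma}
\begin{proof}
By Riemann's singularity theorem and the description of the Gauss map, these points are the non-zero gradients at the origin of the theta functions $\vartheta[\mu](z)$ with half integer characteristics. By Lefschetz's theorem the functions $\vartheta[\mu](2z)$ embed $\jac(C)$, so their gradients span $V$.
\end{proof}

\begin{ntt}
Throughout, $B$ is a curve of genus $h\geq1$, and $\Theta\subset\Pic^{h-1}(B)$ is its theta divisor.
\end{ntt}

\begin{lma}\label{Lcoset}
No divisor in $|2\Theta|$ contains an orbit of $\jac(B)[2]$. In particular, $\Theta$ contains no such orbit.
\end{lma}
\begin{proof}
The sections of $2\Theta$ which vanish on an orbit form a subspace stable under the theta group. This group acts irreducibly (see \cite{M}, Section 1). The subspace is proper because $|2\Theta|$ has no base points, so it is zero.
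\end{proof}

\begin{thm}[Raynaud \cite{R}, see also \cite{B1}]\label{TRay}
Let $\cE$ be a semistable bundle of rank 2 and trivial determinant on $B$. Then
\[
  \{\xi\in\Pic^{h-1}(B)\mid h^0(\cE\otimes\xi)>0\}
\]
is the support of a divisor in $|2\Theta|$.
\end{thm}

\begin{dsc}
We also need a case of the linear programming bound of Delsarte, Goethals and Seidel (see \cite{DGS}).
\end{dsc}

\begin{lma}[The packing bound]\label{Lpack}
Let $e_1,\ldots,e_r$ be unit vectors in $\BR^d$, where $d\geq2$. For $k\geq0$ put
\[
  S_k:=\sum_{i,j}\langle e_i,e_j\rangle^{2k},\qquad \beta_k:=\frac{2k+1}{d+2k},
\]
so that $S_0=r^2$. Then:
\begin{enumerate}
\item $S_{k+1}\geq\beta_kS_k$.
\item If $|\langle e_i,e_j\rangle|\leq\alpha$ for all $i\neq j$, and $\alpha^2<\beta_k$, then
\[
  r\leq\frac{1-\alpha^2}{\beta_0\cdots\beta_{k-1}(\beta_k-\alpha^2)}.
\]
\end{enumerate}
\end{lma}
\begin{proof}
By Schoenberg's theorem, a polynomial in $t=\langle a,b\rangle$ is a positive semidefinite kernel on the sphere if and only if its Gegenbauer coefficients are non-negative. The kernel $t^p$ is positive semidefinite. The Gegenbauer polynomials are eigenfunctions of the positive Laplacian of the sphere, with non-negative eigenvalues. Applying this Laplacian to $t^p$, we find that
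\[
  p(p+d-2)t^p-p(p-1)t^{p-2}
\]
is positive semidefinite too. Taking $p=2k+2$ and summing over all $i,j$ gives (1). Under the assumptions of (2) we then have
\[
  r(1-\alpha^2)\geq S_{k+1}-\alpha^2S_k\geq(\beta_k-\alpha^2)S_k
  \geq(\beta_k-\alpha^2)\beta_0\cdots\beta_{k-1}r^2.\qedhere
\]
\end{proof}

%
\section{The quadrics attached to the square roots of a line bundle}\label{Srank}
%
\begin{ntt}
Let $N$ be a line bundle on $B$, and let $x\in H^0(N)^*$. For a line bundle $M$ with $2M=N$, define a symmetric form on $H^0(M)$ by
\[
  q_{x,M}(s,t):=x(st).
\]
For an effective divisor $D$, let $\langle D\rangle\subset H^0(N)^*$ be the annihilator of $H^0(N-D)$. If $x\in\langle p\rangle$ for a point $p$, then all the forms $q_{x,M}$ have rank at most 1. The objective of this section is the converse.
\end{ntt}

\begin{prp}\label{Prank}
Assume that $\deg N=2h-2+2a$, where $a\geq2$. If $q_{x,M}$ has rank at most 1 for each of the $4^h$ square roots $M$ of $N$, then $x\in\langle p\rangle$ for some $p\in B$.
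\end{prp}
\begin{proof}
We may assume that $x\neq0$.

\smallskip\noindent
{\em Claim 1. There is an effective divisor $D$ of degree less than $a$ with $x\in\langle D\rangle$:}
Choose a line bundle $A$ of degree $a$ with $N=K_B+2A$. The square roots of $N$ are the bundles $A+\kappa$, where $\kappa$ runs over the theta characteristics of $B$. By Serre duality $x\in H^1(-2A)$, so $x$ is the class of an extension
\[
  0\ra -A\ra\cE\ra A\ra0.
\]
Twist it by $\kappa$. The connecting map
\[
  H^0(A+\kappa)\ra H^1(\kappa-A)=H^0(A+\kappa)^*
\]
is the form $q_{x,A+\kappa}$. Its rank is at most 1, while $h^0(A+\kappa)\geq a\geq2$. Hence $h^0(\cE\otimes\kappa)>0$ for every $\kappa$. The theta characteristics form an orbit of $\jac(B)[2]$, so by Theorem \ref{TRay} and Lemma \ref{Lcoset} the bundle $\cE$ is not semistable.

Take a line subbundle of $\cE$ of positive degree. It does not lie in $-A$, so it maps isomorphically onto a subsheaf $A-D$ of $A$, where $D$ is effective and $\deg D<a$. The extension splits over this subsheaf. Therefore $x$ maps to zero in $H^1(D-2A)=H^0(N-D)^*$, as claimed.

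\smallskip\noindent
{\em Claim 2. If $D$ is a minimal divisor as in Claim 1, then some $q_{x,M}$ has rank $\deg D$:}
Since $\deg(N-D)>2h-2$, the restriction $H^0(N)\to H^0(N|_D)$ is onto, and $x$ comes from a functional $\bar x$ on $H^0(N|_D)$. The submodules of $N|_D$ are the quotients $(N-D')/(N-D)$ with $0\leq D'\leq D$. By minimality, $\bar x$ kills no non-zero submodule. Hence the form $\bar x(st)$ on $H^0(M|_D)$ is non-degenerate, for every square root $M$.

Choose $D_1\geq D$ of degree $a$. The bundles $M-D_1$ form an orbit of $\jac(B)[2]$ in $\Pic^{h-1}(B)$. By Lemma \ref{Lcoset}, one of them has no cohomology. For this $M$ we have $h^1(M-D)=0$, so $H^0(M)\to H^0(M|_D)$ is onto. This proves the claim.

\smallskip
By Claim 2 and the hypothesis, $\deg D=1$.
\end{proof}

%
\section{Reconstruction of the double cover}\label{Scover}
%
\begin{dsc}
In this section we prove Theorem \ref{Tcover}. The first lemma holds for any two canonical curves.
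\end{dsc}

\begin{lma}\label{Lconic}
Assume that $\theta(C)\subset\theta(C')$. Let $x\in V^*$ represent a point $p$ of $C'$, and let $L$ be a theta characteristic of $C$. Then the form $(s,t)\mapsto x(st)$ on $H^0(C,L)$ has rank at most 1.
\end{lma}
\begin{proof}
A symmetric form of rank at least 2 is non-degenerate on some plane. So it is enough to consider two independent sections $s,t$. The points $[(as+bt)^2]$ form a smooth conic $Q\subset\theta(C')$. By \ref{Dsq}, this conic is the image of a curve of degree 1 in $|L'|$, for some theta characteristic $L'$ of $C'$. Thus it is also parametrized by $[(as'+bt')^2]$, where $s',t'\in H^0(C',L')$. In this parametrization, $x$ restricts to
\[
  (as'(p)+bt'(p))^2.
\]
So the zero scheme of $x$ on $Q$ is a double point or all of $Q$. Returning to the first parametrization, we see that the binary form $x((as+bt)^2)$ is degenerate.
\end{proof}

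\begin{ntt}\label{Ncover}
Let $C,C'$ be as in Theorem \ref{Tcover}. Denote the involution by $\sigma$ and its quotient by $\pi:C\to B$. Since $C$ is not hyperelliptic, $h\geq1$. The branch divisor $\Delta$ has degree $2m$, where $m\geq4$. The cover is given by an equation
\[
  y^2=F,\qquad F\in H^0(B,2\eta),\qquad y\in H^0(C,\pi^*\eta),
\]
where $\deg\eta=m$ and the divisor of $F$ is $\Delta$. Put $N:=K_B+\eta$. Then $K_C=\pi^*N$, and $\deg N=2h-2+m=g-1$. In particular, $N$ is very ample. The eigenspaces of $\sigma$ on the 1-forms are
\[
  V^-=\pi^*H^0(N),\qquad V^+=y\cdot\pi^*H^0(K_B).
\]
We identify $V^-$ with $H^0(N)$. For a subset $S\subset\Delta$ with reduced preimage $\tilde S$, and a square root $M$ of $N-S$, put
\[
  L(S,M):=\pi^*M+\tilde S.
\]
This is a theta characteristic of $C$. Each $s\in H^0(M)$ gives a section of it, whose square is $s^2\in H^0(N-S)\subset V^-$.
\end{ntt}

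\begin{lma}\label{Lcone}
If $x\in V^*$ represents a point of $C'$, then $x|_{V^-}\in\langle p\rangle$ for some $p\in B$.
\end{lma}
\begin{proof}
Write $x$ also for the restriction to $V^-$.

\smallskip\noindent
{\em The case $m$ even:} Apply Lemma \ref{Lconic} to the bundles $L(\emptyset,M)$, and then Proposition \ref{Prank}.

\smallskip\noindent
{\em The case $m$ odd:} Here $m\geq5$. For $b\in\Delta$, apply Lemma \ref{Lconic} to the bundles $L(\{b\},M)$, and Proposition \ref{Prank} to $N-b$. We get a point $p_b$ such that $x\in\langle b+p_b\rangle$. Since $\Delta$ has more than two points, there are two distinct divisors $D_1,D_2$ among the $b+p_b$. As $\deg N\geq2h+3$, every divisor of degree at most 4 imposes independent conditions on $H^0(N)$. Hence
\[
  x\in\langle D_1\rangle\cap\langle D_2\rangle=\langle\gcd(D_1,D_2)\rangle,
\]
and the last divisor has degree at most 1.
\end{proof}

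\begin{dfn}
Let $\Gamma\subset GL(V)$ be the group of transformations which preserve $\theta(C)$ and are the identity on $V^-$. It acts on $\BP^{g-1}$, and it contains $-\sigma$.
\end{dfn}

\begin{prp}\label{Porbit}
There is an element $\gamma\in\Gamma$ such that $C'=\gamma(C)$.
\end{prp}
\begin{proof}
{\em Claim 1. The system $V^-$ maps $C'$ two to one onto $B$:}
By Lemma \ref{Lcone}, it defines a map $\pi':C'\to B\subset|N|^*$. This map is not constant, since $C'$ spans $\BP^{g-1}$. If $Z$ is the base divisor of $V^-$ on $C'$, then
\[
  K_{C'}=\pi'^*N+Z,\qquad 2g-2=(g-1)\deg\pi'+\deg Z.
\]
The degree of $\pi'$ is not 1, because $g>h$. So it is 2, and $Z=0$. Consequently each $v\in V^-=H^0(N)$ restricts to $C'$ as $\pi'^*v$.

\smallskip\noindent
{\em Claim 2. The branch divisor of $\pi'$ is $\Delta$:}
Given $b\in\Delta$, choose a subset $S\subset\Delta$ which contains $b$, and has one element if $m$ is odd and two if $m$ is even. A square root of $N-S$ has degree at least $h$, so it is effective. Thus some $v\in H^0(N)$ has divisor $S+2D$. Then $[v]\in\theta(C)=\theta(C')$, so $\pi'^*(S+2D)$ is even. This forces $\pi'$ to branch over $b$. By Riemann--Hurwitz, $\pi'$ has no branch points outside $\Delta$.

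\smallskip\noindent
{\em Claim 3. The covers $\pi$ and $\pi'$ are isomorphic:}
Let $\eta'$ be the square root of $\Delta$ which defines $\pi'$. Then $\pi'^*(K_B+\eta')=K_{C'}=\pi'^*N$. Pullback by a ramified double cover is injective on line bundles, so $\eta'=\eta$.

\smallskip
An isomorphism $C\to C'$ over $B$ identifies $H^0(\pi'^*N)$ with $H^0(\pi^*N)$, and takes $\pi'^*v$ to $\pi^*v$. So it is induced by an element of $GL(V)$ which is the identity on $V^-$. This element preserves $\theta(C)$, since $\theta(C')=\theta(C)$.
\end{proof}

\begin{lma}\label{Lfinite}
The group $\Gamma$ is finite, and it preserves $V^+$.
\end{lma}
\begin{proof}
The group $\Gamma$ permutes the finitely many isolated points of $\theta(C)$. Suppose that $\gamma$ fixes all of them, and let $[v]$ be one. We show that $\gamma v=v$. This is clear if $v\in V^-$. A non-zero element of $V^+$ vanishes to odd order at the ramification points, so $v\notin V^+$. In the remaining case, $v$ and $\sigma v$ are independent eigenvectors of $\gamma$, and their difference lies in $V^-$. Hence both eigenvalues are 1. By Lemma \ref{Lspan} we get $\gamma=1$, so $\Gamma$ is finite.

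For any $\gamma\in\Gamma$, the commutator of $\gamma$ and $-\sigma$ is the identity on $V^-$ and on $V/V^-$. It is therefore unipotent of finite order, hence trivial. So $\gamma$ preserves the eigenspaces of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tcover}]
Combine Proposition \ref{Porbit} and Lemma \ref{Lfinite}.
\end{proof}

%
\section{Theta hyperplanes of a bielliptic curve}\label{Sbiell}
%
\begin{ntt}
From now on $h=1$, and we write $E$ for $B$. Thus
\[
  m=g-1\geq4,\qquad N=\eta,\qquad V=H^0(\eta)\oplus\BC y.
\]
Let $\cA$ be the set of $\ell\in H^0(\eta)$ for which $[y-\ell]$ is an isolated point of $\theta(C)$. It is finite, and stable under $\ell\mapsto-\ell$.
\end{ntt}

\begin{lma}\label{Lnorm}
Let $\ell\in\cA$. Then $\ell$ has no zero on $\Delta$, and $\ell^2-F$ is the square of a section of $\eta+\varepsilon$, for a unique $\varepsilon=\varepsilon(\ell)\in\Pic(E)[2]$. Moreover, $\varepsilon\neq0$.
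\end{lma}
\begin{proof}
If $\ell$ vanished at a point of $\Delta$, then $y-\ell$ would have a simple zero above it. The divisor of $\ell^2-F$ is the push forward of the divisor of $y-\ell$, so it is even. This defines $\varepsilon$.

Suppose that $\ell^2-F=u^2$ with $u\in H^0(\eta)$. Then $F=(\ell+u)(\ell-u)$, and the two factors have no common zero. For $c\in\BC^*$ put
\[
  \ell_c:=\tfrac12\left(c(\ell+u)+c^{-1}(\ell-u)\right).
\]
The section $\ell_c$ has no zero on $\Delta$, and $\ell_c^2-F$ is a square. Hence $y-\ell_c$ and $y+\ell_c$ have no common zero, and their product has an even divisor. So the points $[y-\ell_c]$ form a curve in $\theta(C)$ through $[y-\ell]$, which is a contradiction.
\end{proof}

\begin{lma}\label{Lcount}
The set $\cA$ contains at least $3\cdot4^{m-1}$ pairs $\pm\ell$.
\end{lma}
\begin{proof}
Call an odd theta characteristic $L$ {\em vertical} if it has a non-zero section whose square lies in $V^-$. The coefficient of $y$ in $s^2$ is a quadratic form on $H^0(L)$. If $L$ is not vertical, this form has no non-trivial zero. Then $h^0(L)=1$, and $L$ gives an element of $\cA$.

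If $L$ is vertical, the square in question has divisor $S+2D$ on $E$, for a subset $S\subset\Delta$. So $L=L(S,M)$ with $M=\cO(D)$ effective. We have
\[
  \pi_*L=M\oplus(M+S-\eta)=M\oplus(-M).
\]
Thus $h^0(L)=\deg M$ if $\deg M>0$, and $h^0(L)=2$ if $M$ is trivial. Since $L$ is odd, $\deg M=(m-\#S)/2$ is odd and positive. There are four square roots $M$ for each $S$. So the number of vertical $L$ is at most
\[
  4\sum_{j>0\text{ odd}}\binom{2m}{m-2j}
  =2\sum_{i\equiv m+2\ (\mathrm{mod}\ 4)}\binom{2m}{i}=2^{2m-1}-2^m.
\]
There are $2^{2m+1}-2^m$ odd theta characteristics. Hence $\#\cA\geq3\cdot2^{2m-1}$.
\end{proof}

\begin{rmr}
For $t\in\BC^*$, the curves $t^2y^2=F$ all have the same theta hyperplanes in $\BP V^-$. These include $4\binom{2g-2}{g-3}$ isolated ones, which come from the $L(S,M)$ with $\deg M=1$. So two distinct canonical curves can share a proportion of order $g^{-1/2}$ of their isolated theta hyperplanes. To separate these curves one has to use $\cA$.
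\end{rmr}

%
\section{Reconstruction of bielliptic curves from their theta hyperplanes}\label{Spack}
%
\begin{dsc}\label{Dzeta}
By Lemma \ref{Lfinite}, an element of $\Gamma$ has the form $y\mapsto ty$, where $t$ is a root of unity. If $t=\pm1$, it preserves $C$. By Proposition \ref{Porbit}, it remains to exclude the other values of $t$. So we assume that
\[
  \zeta:=t^2\neq1,
\]
and look for a contradiction. The set $\cA$ is stable under multiplication by $t$. For $\ell\in\cA$, Lemma \ref{Lnorm} then shows that all the sections $\ell^2-\zeta^jF$ have even divisors. Put
\[
  \delta(\ell):=\varepsilon(\ell)+\varepsilon(\ell/t)\in\Pic(E)[2].
\]
\end{dsc}

\begin{dfn}\label{Dmaps}
Let $G$ be the elliptic curve
\[
  Y^2=X(X-1)(X-\zeta),
\]
with its origin $O$ at infinity. For $\delta\in\Pic(E)[2]$, fix a trivialization of $2\delta$. Let $C_\delta\to E$ be the double cover $y_\delta^2=F$ defined by the square root $\eta+\delta$ of $\Delta$. It has genus $g$. Denote its involution by $\sigma_\delta$ and its ramification divisor by $R$.

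If $\ell\in\cA$ and $\delta(\ell)=\delta$, then
\[
  (\ell^2-F)(\ell^2-\zeta F)=u^2\qquad\text{for some }u\in H^0(2\eta+\delta).
\]
We define a morphism
\[
  f_\ell:C_\delta\ra G,\qquad X=\ell^2/F,\quad Y=\ell u/y_\delta^3.
\]
The pairs $\pm\ell$ and $\pm f_\ell$ determine each other. We have $f_\ell\circ\sigma_\delta=-f_\ell$. Since $\ell$ has no zero on $\Delta$, we also have $f_\ell^*O=R$, so $\deg f_\ell=2m$.
\end{dfn}

\begin{ntt}
Fix a non-zero regular 1-form $\omega$ on $G$. The map $\psi\mapsto\psi^*\omega$ is additive on morphisms $\psi:C_\delta\to G$. Let $\langle\psi,\psi'\rangle$ be the real part of the Hodge product of $\psi^*\omega$ and $\psi'^*\omega$, scaled so that
\[
  \langle\psi,\psi\rangle=\deg\psi.
\]
The forms $f_\ell^*\omega$ are anti-invariant under $\sigma_\delta$. So they lie in a Euclidean space of real dimension $2m$. We write $\cos(f,f')$ for the cosine of the angle between two of them.
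\end{ntt}

\begin{lma}\label{Langle}
Let $f=f_\ell$ and $f'=f_{\ell'}$, where $\delta(\ell)=\delta(\ell')$ and $\ell'\neq\pm\ell$.
\begin{enumerate}
\item The degrees of $f\pm f'$ are at least $2m$. Hence $|\cos(f,f')|\leq1/2$.
\item These degrees are divisible by 4.
\item If $\varepsilon(\ell)=\varepsilon(\ell')$, then each of $f\pm f'$ is twice a morphism $C_\delta\to G$.
\end{enumerate}
\end{lma}
\begin{proof}
(1) The maps $f\pm f'$ are non-zero, and they send the $2m$ points of $R$ to $O$. So they are non-constant, of degree at least $2m$. The bound on the cosine follows from
\[
  \deg(f\pm f')=4m(1\pm\cos(f,f')).
\]

(2) The square roots of $X$ and of $X-1$ define \'etale double covers of $G$. Their classes $c_0,c_1$ form a basis of $H^1(G,\BZ/2)$. The function
\[
  f^*X\cdot f'^*X=(\ell\ell'/F)^2
\]
is a square, so $(f\pm f')^*c_0=f^*c_0+f'^*c_0=0$. Therefore $f\pm f'$ lifts to a map $\varphi:C_\delta\to\tilde G$, where $\tilde G\to G$ is an isogeny of degree 2. The map $\varphi$ sends $R$ into the kernel of the isogeny. The map $\varphi+\varphi\circ\sigma_\delta$ takes its values in this kernel, and it vanishes on $R$, so it is zero.

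Let $T$ be a point of order 2 of $\tilde G$ outside the kernel. The divisor $\varphi^*T$ is invariant under $\sigma_\delta$ and disjoint from $R$. Thus $\deg\varphi$ is even, and $\deg(f\pm f')=2\deg\varphi$ is divisible by 4.

(3) In this case $f^*(X-1)\cdot f'^*(X-1)=(\ell^2-F)(\ell'^2-F)/F^2$ is also the square of a function. So $f\pm f'$ kills all of $H^1(G,\BZ/2)$, and it lifts through multiplication by 2.
\end{proof}

\begin{prp}\label{Plarge}
The assumption of \ref{Dzeta} is impossible if $m\geq5$.
\end{prp}
\begin{proof}
By Lemma \ref{Lcount}, one of the four values of $\delta$ is taken on $r\geq3\cdot4^{m-2}$ pairs $\pm\ell$. Choose one map $f_\ell$ for each of these pairs. We apply Lemma \ref{Lpack}(2) to the corresponding unit vectors in $\BR^{2m}$.

\smallskip\noindent
{\em The case $m=5$:} By Lemma \ref{Langle}, the degrees of $f\pm f'$ are at least 12. So we can take $\alpha=2/5$. With $k=1$ we get $r\leq93$, whereas $r\geq192$.

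\smallskip\noindent
{\em The case $m\geq6$:} Take $\alpha=1/2$ and $k=\lceil m/3\rceil$. We get
\[
  r\leq b_m:=\frac{3(m+k)}{3k+2-m}\prod_{j=0}^{k-1}\frac{2m+2j}{2j+1}.
\]
The first values are:
\[
  \begin{array}{c|ccc}
  m&6&7&8\\ \hline
  b_m&672&2016&4224\\
  3\cdot4^{m-2}&768&3072&12288
  \end{array}
\]
Since $k+1\leq m\leq3k$, we also have
\[
  \frac{b_{m+3}}{b_m}=
  \frac{(m+k+1)(m+k+2)(m+k+3)}{m(m+1)(m+2)}\cdot\frac{2(m+k+4)}{2k+1}<8\cdot8=4^3.
\]
By induction, $b_m<3\cdot4^{m-2}$ for all $m\geq6$.
\end{proof}

\begin{prp}\label{Pfive}
The assumption of \ref{Dzeta} is impossible if $m=4$.
\end{prp}
\begin{proof}
By Lemma \ref{Lcount}, the set $\cA$ contains at least 192 pairs. For $\ell\in\cA$, the function $\ell^2/F$ on $E$ has degree 8, and its ramification divisor has degree 16. Its fibers over $0$ and over the powers of $\zeta$ are even, so each of them contributes at least 4. Hence $\zeta$ has order 2 or 3.

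If $\zeta$ has order 3, then $j(G)=2048/3$ is not an algebraic integer, so $\End(G)=\BZ$. The maps $f_\ell$ induce homomorphisms from the Abelian fourfold $\jac(C_\delta)/E$ to $G$. These form a group of rank at most 4. So the forms $f_\ell^*\omega$ lie in a real space of dimension 4. Lemma \ref{Lpack}(2), with $\alpha=1/2$ and $k=1$, allows at most 12 pairs for each $\delta$. This gives at most 48 pairs in all, which is too few.

Assume now that $\zeta=-1$, so that $\End(G)=\BZ[i]$. By Lemma \ref{Lnorm}, the pair $(\varepsilon(\ell),\varepsilon(\ell/t))$ takes at most 9 values. One of them is taken on $r\geq22$ pairs $\pm\ell$. Let $f_1,\ldots,f_r$ be corresponding maps. For $a\neq b$, Lemma \ref{Langle} gives morphisms $\psi_{ab}$ such that
\[
  f_a-f_b=2\psi_{ab},\qquad \cos(f_a,f_b)=1-\tfrac14\deg\psi_{ab}\in\{0,\pm\tfrac14,\pm\tfrac12\}.
\]
For two morphisms $\psi,\psi':C_\delta\to G$, the number $\langle\psi,\psi'\rangle$ is the real part of $\psi_*\psi'^*\in\BZ[i]$. In particular it is an integer.

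\smallskip\noindent
{\em Claim 1. At most $r^2/2$ ordered pairs $(a,b)$ have cosine $\pm1/4$:}
These are the pairs for which $\deg\psi_{ab}$ is odd. Since the scalar products are integers, the degree is additive modulo 2. Setting $\psi_{11}=0$, we get
\[
  \deg\psi_{ab}\equiv\deg\psi_{a1}+\deg\psi_{b1}\pmod 2.
\]
So these pairs are the edges of a bipartite graph on $r$ vertices.

\smallskip\noindent
{\em Claim 2. If $\psi,\psi'$ have degree 2, then $\psi'^*\omega=\pm\psi^*\omega$ or $\langle\psi,\psi'\rangle=0$:}
If the two maps have the same covering involution, then $\psi'^*\omega$ is $\psi^*\omega$ times a power of $i$, and the claim holds. Otherwise $(\psi,\psi')$ maps $C_\delta$ birationally onto a curve in $G\times G$. The self intersection of this curve is $2(4-|\psi_*\psi'^*|^2)$. By adjunction it is at least $2g-2=8$. So $\psi_*\psi'^*=0$.

\smallskip\noindent
{\em Claim 3. For each $a$, at most 4 indices $b$ have $\cos(f_a,f_b)=\pm1/2$:}
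For such a $b$, one of the maps $f_a\pm f_b$ is twice a map $\psi$ with $\deg\psi=2$ and $\langle f_a,\psi\rangle=2$. Different indices $b$ give different forms $\psi^*\omega$. No two of these are opposite, since $\langle f_a,\psi\rangle>0$. By Claim 2 they are orthogonal. In Bessel's inequality each of them contributes 2, and $\langle f_a,f_a\rangle=8$.

\smallskip
By Lemma \ref{Lpack}(1) with $d=8$ and $k=0$, and by Claims 1 and 3,
\[
  \frac{r^2}{8}\leq\sum_{a,b}\cos^2(f_a,f_b)\leq r+4r\cdot\frac14+\frac{r^2}{2}\cdot\frac1{16}.
\]
Thus $r\leq64/3<22$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tbiell}]
A bielliptic involution has $2g-2\geq8$ fixed points. By Proposition \ref{Porbit}, we have $C'=\gamma(C)$ for some $\gamma\in\Gamma$. By \ref{Dzeta} and Propositions \ref{Plarge} and \ref{Pfive}, the group $\Gamma$ is $\{1,-\sigma\}$. Both of its elements preserve $C$, so $C'=C$. For the last assertion, take $C'$ to be the image of $C$ under the given transformation.
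\end{proof}

\end{document}
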